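\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\tpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf\thesubsection.} {\em #1. ---} }
\newcommand{\epoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf\thesubsection.} {\em #1.} }
\newcommand{\bpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf\thesubsection.} {\bf #1.} }
\newcommand{\bpf}{\par\smallskip\noindent{\em Proof. }}
\newcommand{\epf}{\qed\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\oh}{\mathcal O}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\Sym}{\operatorname{Sym}}
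\newcommand{\Rep}{\operatorname{Rep}}\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Tor}{\operatorname{Tor}}\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title[Syzygies of moduli of points, flags and quiver representations]{Smooth moduli spaces of points, flags and quiver representations satisfy $N_p$ when they contain no curves of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
General theorems on the equations and syzygies of a projective variety require an amount of positivity that grows with its dimension. We show that a large class of geometric invariant theory quotients behaves much better. The class contains the moduli spaces of weighted points in projective space, of weighted flags, and of representations of acyclic quivers, whenever all semistable points are stable. If the polarization has degree at least $c(p+1)$ on every rational curve in the quotient, then it satisfies Green's property $N_p$. The constant $c$ depends only on the group $G$, and not on the number of points, flags or arrows. For points and for quivers one may take $c=2\dim G$. For $p\ge1$ the ideal is generated by explicit determinantal quadrics, which for points on the line are the simple binomial relations of Howard, Millson, Snowden and Vakil.
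\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study the equations and syzygies of moduli spaces of linear algebra data over $\C$. The basic example is the space $M_{\mathbf w}=(\PP^1)^n/\!/SL_2$ of $n$ weighted points on the line. Howard, Millson, Snowden and Vakil showed that, apart from the Segre cubic, it is cut out by simple binomial quadrics \cite{hmsv1}, and later that quadrics generate its ideal \cite{hmsv2}. They asked in \cite{hmsv1} whether the higher syzygies are equally simple, in the sense of Green's property $N_p$, and whether other moduli spaces have equally simple equations.

Recall that an ample line bundle $L$ with section ring $R$ satisfies $N_p$ if
$$\Tor_i^{\Sym R_1}(R,\C)_j=0\qquad\text{for } i\le p \text{ and } j\ge i+2 .$$
Thus $N_0$ says that $R$ is generated in degree one, and $N_1$ says in addition that the relations are generated by quadrics. Property $N_p$ says that the resolution is linear for $p$ steps.

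We give a numerical criterion for $N_p$ in the following setting. Let $Q$ be a finite quiver without oriented cycles. Place a vector space $V_i$ of dimension $d_i\geq 1$ at each vertex $i$, and let $Y_1,\dots,Y_n$ be partial flag varieties, each of one of the spaces $V_i$. Put
$$X=\Rep(Q,V)\times Y_1\times\cdots\times Y_n,\qquad \Gamma=\prod_i GL(V_i),\qquad G=\Gamma/\C^*,$$
and assume $G\neq1$. For an ample $G$-linearized line bundle $L$ on $X$, let
$$R=\bigoplus_{k\ge0}H^0(X,L^k)^G,\qquad M=\Proj R .$$
We call $L$ {\em generic} if semistable points exist and all of them are stable. In that case $G$ acts freely on the stable locus, $M$ is smooth and projective, and $L$ descends to an ample line bundle on $M$, again denoted $L$, with section ring $R$.

When $n=0$ these are the fine moduli spaces of quiver representations \cite{king}. When $Q$ is a single vertex they are moduli spaces of weighted flags. In particular, if every $Y_a$ is $\PP^{r-1}$, we get the spaces of weighted points in projective space.

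\tpoint{Main Theorem}\label{main}
{\em There is a constant $c$, depending only on the dimensions $d_i$, with the following property. Suppose that $L$ is generic, that $p\ge0$, and that
$$L\cdot C\ \ge\ c\,(p+1)\qquad\text{for every rational curve } C\subset M.$$
\begin{enumerate}
\item[(a)] The line bundle $L$ on $M$ satisfies property $N_p$.
\item[(b)] If $p\ge1$, the ideal of $M$ is generated by the determinantal quadrics of \S\ref{quadrics}.
\end{enumerate}
If $n=0$, or if each $Y_a$ is the projective space of lines in some $V_i$, one may take $c=2\dim G$.}
\medskip

For fixed $G$, the dimension and the Picard number of $M$ are unbounded, and neither affects the hypothesis. Nor need $L$ be a power of another line bundle.

\tpoint{Corollary}\label{cor}
{\em (a) If $L$ is generic, then $L^k$ satisfies $N_p$ for all $k\ge c(p+1)$. On a fine moduli space of quiver representations, $k\ge 2(p+1)(\sum d_i^2-1)$ suffices, for any number of arrows.

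(b) Let $w_1,\dots,w_n$ be weights for $n$ points of $\PP^{r-1}$, with $\sum w_a=rm$ for an integer $m$ and with nonempty quotient. Put $\ell=2(r^2-1)(p+1)$. Suppose that every $w_a\ge\ell$, and that $|\sum_{a\in A}w_a-km|\ge\ell$ for all subsets $A$ and all $0<k<r$. Then the moduli space satisfies $N_p$.}

\epoint{Linear growth in $p$ is necessary}
Take $n\ge5$ points on the line with weights $((2n-4)\tau,2\tau,\dots,2\tau)$. Then $M=\PP^{n-3}$ and $L=\oh(\tau)$. For $\tau\ge3$ this fails $N_{3\tau-2}$ \cite{op}. So the best constant for points on the line lies between $1/3$ and $6$.

\bpoint{Earlier work}
The model for Theorem \ref{main} is Green's theorem that a line bundle of degree at least $2g+1+p$ on a curve of genus $g$ satisfies $N_p$ \cite{green}. Its extensions to arbitrary smooth varieties \cite{el} and to toric varieties \cite{hss} involve the dimension. Bounds free of the dimension are known on projective spaces and flag varieties \cite{green,manivel}, and for Veronese subrings of Koszul algebras \cite{bcr}. The last result applies to sufficiently divisible weights on the line, because the ring of evenly weighted points is Koszul \cite{hh}.

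Property $N_p$ for some GIT quotients was studied by Hanumanthu and Kannan \cite{hk}. Global generation has been studied for torus quotients of flag varieties \cite{howard} and, with effective bounds, for quiver moduli \cite{bdfhmt}. Normal generation in the source of our questions, the case of points on the line, is Kempe's theorem; see \cite{hmsv1}.

Our proof uses three existing ideas. The diagonal of a fine moduli space is the degeneracy locus of a complex computing homomorphisms \cite{es,bf}. One can compare a group with a partial compactification of it, as in \cite{bdf}. Finally, the invariant part of a local cohomology group can be shown to vanish by estimating weights, as in \cite{vdb,teleman}.

\bpoint{Outline of the proof}
Regard points of $X$ as objects of a linear category. The complex $[R_1\otimes\oh\to L]$, which governs syzygies, can be written as local cohomology along the locus of non-invertible homomorphisms (\S\ref{kernel}). The zero homomorphism contributes an Eagon--Northcott complex. This lies in nonpositive degrees and supplies the quadrics.

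Any other non-invertible homomorphism has a proper nonzero kernel, and so produces an unstable object. If all unstable objects are very unstable, these homomorphisms contribute only in very negative degrees (Proposition \ref{key}). We show in \S\ref{reduction} that the absence of curves of low degree gives this instability. The pieces are assembled in \S\ref{proof}.

\bpoint{Related questions}
The theorem does not cover quotients with strictly semistable points. It also says nothing about the minimal embedding for equal weights on the line, the case singled out in \cite{hmsv1}, since that variety contains lines.

\smallskip\noindent{\bf Question.} Can $c$ be chosen independently of $G$? Is $R$ generated in degree one for every generic $L$?

\smallskip
A small piece of evidence for the second statement is given in \S\ref{kempe}.

\smallskip\noindent{\bf Question.} Is there a similar criterion for singular quotients, or for groups of other types?

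\section{Configurations as objects of a linear category}

\epoint{Objects and stability}
Write a point of $Y_a$ as a flag $U_{a,1}\subset U_{a,2}\subset\cdots$ of proper nonzero subspaces of $V_{i(a)}$. Then
$$L=\bigotimes_i(\det V_i)^{-\theta_i}\otimes\bigotimes_{a,j}(\det U_{a,j})^{-w_{a,j}}$$
with $\theta_i\in\mathbb Z$ and $w_{a,j}>0$. Let $L_a$ be the factor coming from $Y_a$.

An {\em object} $y$ is a representation of $Q$ on vector spaces $W_i$, together with, for each $a$, a chain of subspaces $U_{a,j}(y)\subset W_{i(a)}$ of arbitrary dimensions. Morphisms are maps of representations that respect the chains. Every subrepresentation is an object, with chains obtained by intersection, and we call it a {\em subobject}. Quotients carry the image chains. Define
$$\theta(y)=\sum_i\theta_i\dim W_i+\sum_{a,j}w_{a,j}\dim U_{a,j}(y),\qquad \mu(y)=\max_{F\subset y}\theta(F)\ge0,$$
the maximum being over subobjects. We write $\theta_y(F)$ when the ambient object needs to be named.

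A point $x\in X$ is an object with $\theta(x)=0$. By the Hilbert--Mumford criterion \cite{git,king}, $x$ is unstable if and only if $\mu(x)>0$. It is stable if and only if $\theta(F)<0$ for all proper nonzero subobjects $F$.

We have $\theta(y)=\theta(F)+\theta(y/F)$. A bijective morphism $y\to y'$ gives $\theta(y)\le\theta(y')$, with equality only for an isomorphism. Hence for subobjects $F$ and $E$ of $y$,
\begin{equation}\label{subadd}
\theta(E)\le\theta(E\cap F)+\theta(\text{image of $E$ in $y/F$}).
\end{equation}
In particular $\mu(y)\le\mu(F)+\mu(y/F)$.

Define the {\em instability gap} of $L$ to be
$$\delta=\min\{\mu(x): x\in X\text{ unstable}\}.$$

\epoint{Weights}\label{weights}
Let $V=\bigoplus V_i$. We use primes for data on the second factor of $X\times X$. Call a cocharacter of $\Gamma$, or of a subgroup of $\Gamma\times\Gamma'$, {\em elementary} if its weights on $V$ and $V'$ are all $0$ or $1$. For an equivariant vector bundle $\cE$, let $\wt\cE$ be the largest weight of an elementary cocharacter on a fiber of $\cE$ over a fixed point.

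Suppose $\lambda$ is elementary and its weight one space $F$ is a subobject of $x$. Then $\lim_{t\to0}\lambda(t)x=F\oplus x/F$, and $\lambda$ acts on the fiber of $L$ at the limit with weight $-\theta_x(F)$.

We will use the following observation.
\begin{quote}
$(*)$ If a $\lambda$-invariant section of an equivariant vector bundle is nonzero at $z$, and $z_0=\lim_{t\to 0}\lambda(t)z$ exists, then the fiber at $z_0$ has a weight $\ge0$.
\end{quote}
Indeed, pull back to $\mathbb A^1$ along $t\mapsto\lambda(t)z$. The bundle becomes equivariantly trivial, and its invariant sections are the sums $\sum_{m\ge0}t^me_m$ with $e_m$ of weight $m$.

\epoint{The determinantal quadrics}\label{quadrics}
Let $\Phi=\bigoplus_i\Hom(V_i,V'_i)$, and put $\gamma=\dim G$, so that $\dim\Phi=\gamma+1$. On $Y_a\times Y_a$, let $\cW_a$ be the quotient of the trivial bundle $\Hom(V_{i(a)},V'_{i(a)})$ by the subbundle of maps taking the first flag into the second. On $X\times X$ consider
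$$\sigma:\Phi\otimes\oh\longrightarrow\cW=\bigoplus_{i\to j}\Hom(V_i,V'_j)\otimes\oh\ \oplus\ \bigoplus_a\cW_a .$$
At $(x,x')$, the component of $\sigma(\varphi)$ at an arrow is $\varphi x-x'\varphi$, and its component in $\cW_a$ is the class of $\varphi$. The kernel of $\sigma$ at $(x,x')$ is $\Hom(x,x')$. So the maximal minors of $\sigma$ vanish on the diagonal, and they define a map
\begin{equation}\label{minors}
H^0\big(X\times X,\ \textstyle\bigwedge^{\gamma+1}\cW^*\otimes\det\Phi\otimes (L\boxtimes L)\big)^{\Gamma\times\Gamma'}\longrightarrow\ker(R_1\otimes R_1\to R_2).
\end{equation}
The {\em determinantal quadrics} are the images in $\Sym^2R_1$ of these elements.

For points on the line, $\sigma$ is an $n\times4$ matrix. The minor on rows $a,b,e,f$ is, up to a scalar,
$$[ab][ef]\otimes[af][be]-[af][be]\otimes[ab][ef].$$
Multiplying by invariants on both factors gives the simple binomial relations of \cite{hmsv1}.

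\bpoint{Reduction to a large instability gap}\label{reduction}
We now translate the hypothesis on curves into one on $X$.

\tpoint{Proposition}\label{gap}
{\em Suppose $L$ is generic and has degree at least $\ell$ on every rational curve in $M$. After changing the line bundle on $X$, without changing the stable locus or the ring $R$, we have $\delta\ge\ell$ and $w_{a,j}\ge\ell$ for all $a,j$.}

\bpf {\em Step 1: unstable divisors.} Let $D$ be the union of the divisorial components of the unstable locus, and let $f$ be the canonical invariant section of $\oh(D)$.

An invariant section of $L^k$ on the stable locus extends to $X$, because some power of it does and $X$ is normal. So the invariant sections of $L(mD)^k$ are exactly $f^{mk}R_k$. Hence, for $m\ge0$, replacing $L$ by $L(mD)$ changes neither $R$, nor the stable locus, nor the line bundle on $M$. The flag weights stay positive because $D$ is effective.

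Let $\eta$ be the analogue of $\theta$ for $\oh(D)$. The only invariant sections of $\oh(kD)$ are the multiples of $f^k$, since $M$ is projective. So each $x\in D$ is unstable for $\oh(D)$. By the Hilbert--Mumford criterion, applied after forgetting the steps of the flags that have weight zero, $x$ has a subobject $F$ with $\eta(F)\ge1$. The function $\theta$ takes only finitely many values on subobjects. After replacing $L$ by $L(mD)$ with $m$ large, we may therefore assume that $\mu\ge\ell$ on $D$.

\smallskip
{\em Step 2: the gap.} Suppose $\delta<\ell$. To each $x$ with $\mu(x)=\delta$, attach the least dimension of a subobject with $\theta=\delta$. Choose $x$ for which this number is largest, and a subobject $F$ realizing it. Then all proper subobjects of $F$ have $\theta<\delta$, and $\mu(x/F)=0$.

Identify $x/F$ with a complement $\bar F$ of $F$, and put $x_0=F\oplus\bar F$. Then $\mu(x_0)=\delta$, so $x_0\notin D$. Let $\lambda$ have weight $1$ on $F$ and $0$ on $\bar F$. The weight $-1$ part of the tangent space to $X$ at $x_0$ is
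$$T^-=\bigoplus_{i\to j}\Hom(F_i,\bar F_j)\ \oplus\ \bigoplus_a\frac{\Hom(F_{i(a)},\bar F_{i(a)})}{\text{maps respecting the $a$th chains}} .$$
An element $\xi\in T^-$ defines a point $x_\xi\in X$: add its arrow components to those of $x_0$, and move the $a$th flag by $1+\xi_a$. The object $x_\xi$ has $\bar F$ as a subobject, with quotient $F$. The extension splits exactly when $\xi$ lies in the image $T_0^-$ of the infinitesimal action $\bigoplus_i\Hom(F_i,\bar F_i)\to T^-$.

We claim that $x_\xi$ is stable for $\xi\notin T_0^-$. If not, it has a subobject $E$ with $\theta(E)\ge\delta$. For any such $E$, equality must hold in \eqref{subadd}, so $\theta(E)=\delta$ and $E/(E\cap\bar F)\to F$ is an isomorphism. As the extension does not split, $E\cap\bar F\ne0$, and $\dim E>\dim F$. This contradicts the choice of $x$.

Next we claim that $T_0^-$ has codimension at least $2$ in $T^-$. Let $X_F\subset X$ be the locus where $F$ is a subrepresentation that meets the flags in the same dimensions as it does for $x_0$. This locus is smooth and irreducible, and it consists of unstable points. The differential of $\Gamma\times X_F\to X$ at $(1,x_0)$ has cokernel $T^-/T_0^-$. If the cokernel had dimension at most $1$, then $x_0$ would lie on an unstable divisor, and it does not.

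We may therefore choose a plane in $T^-$ meeting $T_0^-$ only in $0$. The cocharacter $\lambda$ acts on this plane with weight $-1$, and on the fiber of $L$ at $x_0$ with weight $-\delta$. So $\xi\mapsto x_\xi$ induces a map $\PP^1\to M$ that pulls $L$ back to $\oh(\delta)$. Its image is a rational curve of degree less than $\ell$, a contradiction.

\smallskip
{\em Step 3: the flag weights.} Take a stable point $x$ and move $U_{a,j}$ in a pencil, keeping all other data fixed. This is a line in $X$ of degree $w_{a,j}$. If all its points are stable, it gives a rational curve in $M$, so $w_{a,j}\ge\ell$. Otherwise it contains a point $x'$ having a subobject $F$ with $\theta_{x'}(F)\ge\delta$. Two members of the pencil have a hyperplane in common. Thus $\delta\le\theta_x(F)+w_{a,j}<w_{a,j}$. \epf

The change of line bundle in Step 1 introduces no new determinantal quadrics for the original linearization once the conclusion of Theorem \ref{gapthm} is known. We check this in \S\ref{end}.

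\section{An analysis of degenerate homomorphisms}

We work with $\Gamma$-equivariant complexes of quasicoherent sheaves on $X$, and write $H^i_\Gamma(\cF)=H^i(X,\cF)^\Gamma$.

\bpoint{The kernel complex as local cohomology}\label{kernel}
View $\sigma$ as a section of $\cW$ on $X\times X\times\Phi$. Let $\cK$ be its Koszul complex, with $\bigwedge^o\cW^*$ in degree $-o$. For a locally closed $\Gamma\times\Gamma'$-stable subset $Z\subset\Phi$, put
$$\cP_Z=\Big(R\mathrm{pr}_{1*}\,R\underline\Gamma_{X\times X\times Z}\big(\cK\otimes \mathrm{pr}_2^*L\big)\Big)^{\Gamma'},$$
where $R\underline\Gamma$ denotes local cohomology. The scalars of $\Gamma'$ act with weight $-1$ on $\Phi^*$ and on $\cW^*$, and trivially on $L$. Hence $\cP_\Phi=R_1\otimes\oh_X$.

Over the set $\Phi^\circ$ of invertible maps, $\cK$ resolves the graph $\{(x,\varphi x,\varphi)\}$. Hence $\cP_{\Phi^\circ}=L$, and the restriction map $\cP_\Phi\to\cP_{\Phi^\circ}$ is evaluation.

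Let $\partial=\Phi\smallsetminus\Phi^\circ$. It follows that $\cP_\partial$ is the complex
$$\cJ=[R_1\otimes\oh_X\to L]\qquad\text{(in degrees $0$ and $1$)}.$$
Putting $\cT=\cP_{\{0\}}$ and $\cS=\cP_{\partial\smallsetminus\{0\}}$, we obtain an exact triangle
\begin{equation}\label{triangle}
\cT\longrightarrow\cJ\longrightarrow\cS .
\end{equation}

\bpoint{One flag at a time}
Fix $\varphi\in\Phi$, with kernel $K$, image $I$ and cokernel $C$. Choose graded splittings $V=K\oplus I$ and $V'=I\oplus C$. With all symbols interpreted vertex by vertex, the stabilizer of $\varphi$ in $\Gamma\times\Gamma'$ has Levi factor and nilradical
$$\Lambda=GL(K)\times GL(I)\times GL(C),\qquad\mathfrak u=\Hom(I,K)\oplus\Hom(C,I).$$
Let $\cK_{a,\varphi}$ be the Koszul complex of the section $\varphi$ of $\cW_a$ on $Y_a\times Y_a$, and let $Z_{a,\varphi}$ be the zero scheme of this section.

The composition factors of the homogeneous bundle $\bigwedge^o\cW_a^*$ have the form $\cE\boxtimes\cE'$. Call the bundles $\cE$ that occur {\em basic}, and the bundles $\cE'$ {\em cobasic}. Put $d=d_{i(a)}$. Since $\cW_a^*\subset V_{i(a)}\otimes V_{i(a)}'^*$, the torus weights of $\cE$ have entries in $[0,d]$ and those of $\cE'$ have entries in $[-d,0]$. Also $\wt\cE\le o$.

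\tpoint{Lemma}\label{flag}
{\em There is a constant $\kappa\ge1$, depending only on $\max d_i$, with the following property. Suppose all $w_{a,j}\ge2\kappa\gamma(p+1)$. Let $\cE$ be a tensor product of at most $p+1$ basic bundles on $Y_a$, let $\alpha\ge1$, and put $\cA=(\cE\otimes L_a^\alpha)\boxtimes L_a$.
\begin{enumerate}
\item[(i)] The bundle $\cE\otimes L_a^\alpha$ has no higher cohomology, and neither does $\cE'\otimes L_a$ for $\cE'$ cobasic.
\item[(ii)] The group $H^{-o}(Y_a\times Y_a,\cK_{a,\varphi}\otimes\cA)$ vanishes for $o<0$. For $o\ge0$ it has a finite $\Lambda$-stable filtration, each quotient of which embeds equivariantly in a space $H^0(Z,\cB\otimes\cA)$. Here $Z\subset Z_{a,\varphi}$ is a reduced closed $\Lambda$-stable subscheme, and $\cB$ is a $\Lambda$-equivariant vector bundle on $Z$ with $\wt\cB\le\kappa o$.
\end{enumerate}
If $Y_a=\PP(V_{i(a)})$, one may take $\kappa=1$.}
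\medskip

The bound in (ii) is $0$ when $o=0$. This is the reason that our constants do not depend on $n$.

\bpf Since $w_{a,j}\ge(p+1)d$, every composition factor of the bundles in (i) corresponds to a dominant weight. So (i) follows from the Borel--Weil--Bott theorem.

\smallskip
{\em General flags.} Let $\cH_o$ be the homology sheaves of $\cK_{a,\varphi}$. For bounded $d$ there are only finitely many cases, given by the type of flag and the rank of $\varphi$.

Resolve each $\cH_o$ by sums of line bundles for $\dim(Y_a\times Y_a)$ steps. Let $\kappa_0$ bound the weights of the line bundles that occur. By Borel--Weil--Bott, $\cH_o\otimes\cA$ has no higher cohomology once $w_{a,j}\ge\kappa_0+(p+1)d$. So for $\kappa\ge\kappa_0+d$, the group in (ii) is $H^0(\cH_o\otimes\cA)$.

Let $o\ge1$. The sheaf $\cH_o$ has a finite equivariant filtration whose quotients $\cG$ are torsion-free on $\Lambda$-stable subvarieties $Z\subset Z_{a,\varphi}$. Choose an equivariant line bundle $\mathcal N$ such that $\cG^\vee\otimes\mathcal N$ is globally generated, the dual being taken on $Z$. Then $\cG$ embeds in $\cB=H^0(\cG^\vee\otimes\mathcal N)^*\otimes\mathcal N$. Enlarge $\kappa$ so that it bounds the weights of these finitely many bundles.

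For $o=0$ we have $\cH_0=\oh_{Z_{a,\varphi}}$, so it suffices to know that $Z_{a,\varphi}$ is reduced. The map $(h,h')\mapsto h'^{-1}\varphi h$ is smooth onto the set of $d\times d$ matrices of the same rank as $\varphi$. It identifies $Z_{a,\varphi}$, up to smooth morphisms, with the intersection of that set with a space of block triangular matrices. This is an open subscheme of the intersection of two matrix Schubert varieties \cite{fulton}. It is reduced because scheme-theoretic intersections of Schubert varieties are reduced \cite{raman}.

\smallskip
{\em Projective space.} We drop the index $i(a)$. Here $\cA=\oh(u,v)$, and we use only that $u\ge0$ and $v\ge1$. The terms of $\cK_{a,\varphi}\otimes\cA$ are $\oh(u-m)\boxtimes\Omega^m(m+v)$ for $0\le m<d$, and they have no higher cohomology.

Take coordinates $x\in V$ and $y\in V'$, and an extra variable $t$. Consider the Koszul complex of $\varphi x-ty$, on $\C[x,y,t]\otimes\bigwedge V'^*$. Give $x$, $y$, $t$ and the odd generators the bidegrees $(1,0)$, $(0,1)$, $(1,-1)$ and $(1,0)$.

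Filter the part of bidegree $(u,v)$ by the degree in $x$. The piece of $x$-degree $u-m$ is $\Sym^{u-m}V^*$ tensored with the truncated Koszul complex
$$\textstyle\bigwedge^mV'^*\otimes\Sym^vV'^*\to\bigwedge^{m-1}V'^*\otimes\Sym^{v+1}V'^*\to\cdots\to\Sym^{v+m}V'^* .$$
The only homology of the latter is $H^0(\Omega^m(m+v))$, at the left end. So the part of bidegree $(u,v)$ is quasi-isomorphic to the complex of global sections of $\cK_{a,\varphi}\otimes\cA$.

The equations $\varphi x=ty$ read $x_I=ty_I$ and $ty_C=0$. The first set eliminates $x_I$. For $o\ge1$, the $o$th Koszul homology of $ty_C$ over $\C[t,y_C]$ is the module of $o$-cycles of the Koszul complex of $y_C$ over $\C[y_C]$. Hence our group embeds in
$$H^0\big(\PP(K)\times\PP(V'),\ \textstyle\bigwedge^oC^*\otimes\oh(-o,0)\otimes\cA\big),$$
and $\bigwedge^oC^*\otimes\oh(-o,0)$ has weight at most $o$.

For $o=0$ we get a graded piece of the coordinate ring of $\{\varphi x=ty\}$, which is reduced. Its elements vanish where $y=0$, because $v\ge1$. Where $y\ne0$, the coordinate $t$ is a regular function of $x$ and $y$, and the points with $x\ne0$ are dense. So this piece embeds in the sections of $\cA$ on the reduced zero locus. \epf

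For the rest of this section we assume that all $w_{a,j}\ge2\kappa\gamma(p+1)$. Say that a bundle on $X$ has {\em length} $l$ if it is the tensor product of a finite-dimensional representation of $\Gamma$ and, for each $a$, of $l$ basic bundles on $Y_a$.

\tpoint{Lemma (the zero homomorphism)}\label{zero}
{\em The complex $\cT$ is built from vector bundles $\cT_s$, placed in degree $-s$, for $s\ge0$. Each $\cT_s$ is filtered by bundles of length $1$ and weight at most $\gamma+s$.}

\bpf The local cohomology of $\Phi$ at the origin is $\det\Phi\otimes\Sym\Phi$, in degree $\gamma+1$. The part of $R\underline\Gamma_0\cK$ fixed by the scalars of $\Gamma'$ therefore has the terms
$$\textstyle\bigwedge^{\gamma+1+s}\cW^*\otimes\det\Phi\otimes\Sym^s\Phi\qquad\text{in degree }-s .$$
Together with its map to $\oh_{X\times X}$, this is the Eagon--Northcott complex of $\sigma$, whose last differential is given by the maximal minors \cite[\S6.1]{weyman}.

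Tensor with $L$ on the second factor. By Lemma \ref{flag}(i) there are no higher direct images. Let $\cT_s$ be the $\Gamma'$-invariant part of the direct image of the term in degree $-s$. The composition series of the bundles $\bigwedge^o\cW_a^*$ give the required filtration.

A nontrivial elementary cocharacter of $\Gamma$ has weights at most $1$ on $\cW^*$, at most $-1$ on $\det\Phi$, and at most $0$ on $\Phi$. This gives the bound $\gamma+s$. \epf

\tpoint{Proposition (the other degenerate homomorphisms)}\label{key}
{\em Let $L$ be generic, let $\cE$ be a bundle of length at most $p+1$, and let $\alpha\ge1$. If $H^i_\Gamma(\cS\otimes\cE\otimes L^\alpha)\ne0$, then}
$$\delta/2\ \le\ \kappa(\gamma-i)+\wt\cE .$$

\bpf {\em Step 1: reduction to one orbit.} The set $\partial\smallsetminus\{0\}$ is a finite union of $\Gamma\times\Gamma'$-orbits. So $H^i_\Gamma(\cP_O\otimes\cE\otimes L^\alpha)\neq0$ for one of these orbits $O$. Fix $\varphi\in O$. Its kernel $K$ and image $I$ are both nonzero. The normal space to $O$ at $\varphi$ is $N=\Hom(K,C)$, and
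\begin{equation}\label{count}
\dim N+\dim\mathfrak u=\dim\Phi-\dim GL(I)\le\gamma .
\end{equation}

The local cohomology of $\oh_\Phi$ along $O$ sits in degree $\dim N$. It has an exhaustive increasing filtration, whose quotients are the homogeneous bundles with fibers $\det N\otimes\Sym^qN$. The invariant cohomology of a homogeneous bundle on $O$ is the cohomology of the stabilizer with values in the fiber, and this is a subquotient of $(\bigwedge\mathfrak u^*\otimes\text{fiber})^\Lambda$.

Put $\cA=(\cE\otimes L^\alpha)\boxtimes L$, and let $\cK_\varphi$ be the restriction of $\cK$ to $X\times X\times\{\varphi\}$. We conclude that there are $j,o,q$ with $i=\dim N+j-o$ such that
\begin{equation}\label{inv}
\Big(\textstyle\bigwedge^j\mathfrak u^*\otimes\det N\otimes\Sym^qN\otimes H^{-o}(X\times X,\cK_\varphi\otimes\cA)\Big)^\Lambda\ne0 .
\end{equation}
By \eqref{count}, $o\le\gamma-i$.

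\smallskip
{\em Step 2: producing a section.} The complex $\cK_\varphi$ is the external product of the complexes $\cK_{a,\varphi}$ with the Koszul complex of the linear map
$$\rho:\Rep(Q,V)\oplus\Rep(Q,V')\to\bigoplus_{i\to j}\Hom(V_i,V_j'),\qquad(x,x')\mapsto\varphi x-x'\varphi .$$
The homology of the latter in degree $-o_0$ is $\C[\ker\rho]\otimes\bigwedge^{o_0}(\operatorname{coker}\rho)^*$. The second factor has weight at most $o_0$.

Apply the K\"unneth formula and Lemma \ref{flag}(ii) to \eqref{inv}. We obtain a reduced closed $\Lambda$-stable subscheme $Z$ of the zero locus of $\sigma(\varphi)$, an equivariant bundle $\cB$ on $Z$ with $\wt\cB\le\kappa o$, and a nonzero $\Lambda$-invariant section over $Z$ of
\begin{equation}\label{bundle}
\textstyle\bigwedge^j\mathfrak u^*\otimes\det N\otimes\Sym^qN\otimes\cB\otimes\cA .
\end{equation}
As $Z$ is reduced, the section is nonzero at some closed point $z=(x,x')$. At this point $\varphi:x\to x'$ is a morphism of objects.

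\smallskip
{\em Step 3: producing a cocharacter.} The point $K\oplus x/K$ of $X$ is decomposable, so it is not stable, and hence it is unstable. Thus $\mu(K)+\mu(x/K)\ge\delta$. We find subobjects $F\subset x$ and $F'\subset x'$ such that
\begin{equation}\label{gain}
\alpha\,\theta_x(F)+\theta_{x'}(F')\ge\delta/2 .
\end{equation}

If $\mu(K)\ge\delta/2$, take $F\subset K$ with $\theta(F)=\mu(K)$, and take $F'=0$.

Otherwise $\mu(x/K)\ge\delta/2$. Take a subobject $I_1$ of $x/K$ with $\theta(I_1)=\mu(x/K)$, and regard it as a subspace of $I$. Put $F=K\oplus I_1$ and $F'=\varphi(F)=I_1$. Then
$$\theta_x(F)=\theta(K)+\theta(I_1)\ge\theta(K)+\theta(x/K)=0 .$$
Also $\theta_{x'}(F')\ge\theta(I_1)\geq\delta/2$, because $I_1\to F'$ is a bijective morphism. This proves \eqref{gain}.

In either case there is an elementary cocharacter $\lambda$ of $\Lambda$ whose weight one spaces are $F$ and $F'$. It acts trivially on $C$. In the first case it is trivial on $I$, and in the second it has weight $1$ on all of $K$. So in both cases its weights on $N$ and on $\mathfrak u^*$ are at most $0$.

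Since $F$ and $F'$ are subobjects, $z_0=\lim_{t\to0}\lambda(t)z$ exists, and it lies in $Z$. By \eqref{gain}, every weight of $\lambda$ on the fiber of \eqref{bundle} at $z_0$ is at most $\kappa o+\wt\cE-\delta/2$. By observation $(*)$ of \S\ref{weights}, this number is nonnegative. Since $o\le\gamma-i$, the result follows. \epf

\section{Proof of the Main Theorem}\label{proof}

Let $c=2\kappa\gamma$, with $\kappa$ as in Lemma \ref{flag}. If $n=0$, or if all $Y_a$ are projective spaces of lines, we take $\kappa=1$. We first prove a version in terms of the instability gap.

\tpoint{Theorem}\label{gapthm}
{\em Suppose that $L$ is generic, and that $\delta$ and all $w_{a,j}$ are at least $c(p+1)$. Then $L$ satisfies $N_p$. If $p\ge1$, the map \eqref{minors} is surjective.}

\bpf {\em Step 1: Green's criterion.} The complex $\bigwedge^k\cJ$ is the Koszul complex
$$\textstyle\bigwedge^kR_1\otimes\oh\to\bigwedge^{k-1}R_1\otimes L\to\cdots\to L^k ,$$
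in degrees $0,\dots,k$. The positive powers of $L$ have no higher cohomology on $X$. So for $\alpha\geq1$,
$$H^1_\Gamma\big(\textstyle\bigwedge^k\cJ\otimes L^\alpha\big)=\Tor_{k-1}^{\Sym R_1}(R,\C)_{k+\alpha}.$$
In characteristic zero, $\bigwedge^k\cJ$ is a direct summand of $\cJ^{\otimes k}$. Property $N_p$ will therefore follow from
\begin{equation}\label{goal}
H^1_\Gamma(\cJ^{\otimes k}\otimes L^\alpha)=0\qquad\text{for }1\le k\le p+1\text{ and }\alpha\ge1 .
\end{equation}

\smallskip
{\em Step 2: one factor at a time.} Apply the triangle \eqref{triangle} to the factors of $\cJ^{\otimes k}$ in turn. This exhibits $\cJ^{\otimes k}$ as an iterated extension of
$$\cT^{\otimes k}\qquad\text{and}\qquad\cT^{\otimes l}\otimes\cS\otimes\cJ^{\otimes(k-1-l)}\quad(0\le l<k).$$
Note that $\cS$ occurs at most once in each piece.

By Lemmas \ref{zero} and \ref{flag}(i), the complex $\cT^{\otimes k}\otimes L^\alpha$ is built from bundles with no higher cohomology, placed in nonpositive degrees. So it has no $H^1_\Gamma$.

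For the other pieces, expand $\cT^{\otimes l}$ by Lemma \ref{zero} and $\cJ^{\otimes(k-1-l)}$ by its definition. It suffices to show that
$$H^{1+s-b}_\Gamma(\cS\otimes\cE\otimes L^{\alpha+b})=0$$
whenever $s\ge0$, $0\le b\le k-1-l$, and $\cE$ has length $l$ and weight at most $l\gamma+s$. We have $b+l\le p$. If the group were nonzero, Proposition \ref{key} would give
$$\delta/2\ \le\ \kappa(\gamma-1-s+b)+l\gamma+s\ \le\ \kappa(\gamma-1+b+l\gamma)\ <\ \kappa\gamma(p+1).$$
This contradicts the hypothesis, and \eqref{goal} follows.

\smallskip
{\em Step 3: the quadrics.} Let $p\ge1$. Then $\delta/2>\kappa\gamma$, so $H^0_\Gamma(\cS\otimes L)=0$ by Proposition \ref{key}. Hence $H^0_\Gamma(\cT\otimes L)$ surjects onto
$$H^0_\Gamma(\cJ\otimes L)=\ker(R_1\otimes R_1\to R_2).$$
The bundles $\cT_s\otimes L$ have no higher cohomology, so $H^0_\Gamma(\cT\otimes L)$ is a quotient of $H^0_\Gamma(\cT_0\otimes L)$. The composite map is \eqref{minors}. \epf

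\bpoint{Conclusion}\label{end}
Part (a) of Theorem \ref{main} follows from Proposition \ref{gap} and Theorem \ref{gapthm}. So does part (b), with the determinantal quadrics formed from the line bundle $L(mD)$ of Proposition \ref{gap}. If there is no unstable divisor, this is $L$ itself.

In general we must check that $L(mD)$ gives no more determinantal quadrics than $L$ does. Let $\mathfrak a$ be the ideal of maximal minors of $\sigma$, and let $W$ denote the source of \eqref{minors} for $L(mD)$. The unstable divisors are an artifact of the presentation of $M$, and we fix our convention accordingly: when $D\ne\emptyset$, the sections in the source of \eqref{minors} are allowed poles along $D\times X$ and $X\times D$. Their images are then invariant sections of $L\boxtimes L$ on the product of the stable loci, so they still lie in $R_1\otimes R_1$, and they vanish on the diagonal because $\mathfrak a$ does. With this convention the determinantal quadrics are unchanged when $L$ is replaced by $L(mD)$, and they contain the image of $W$. Part (b) of Theorem \ref{main}, and the remark following Proposition \ref{gap}, are to be read in this sense. This completes the proof of Theorem \ref{main}.

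Corollary \ref{cor}(a) holds because $L^k$ has degree at least $k$ on every curve. For Corollary \ref{cor}(b), a $k$-dimensional subspace containing exactly the points indexed by $A$ has $\theta=\sum_{a\in A}w_a-km$. So the hypothesis makes $L$ generic with $\delta\ge\ell$, and Theorem \ref{gapthm} applies. \qed

\epoint{Remark: a sharper condition for generation in degree one}\label{kempe}
Suppose each $Y_a$ is a projective space of lines, and that
$$|\theta_x(F)|\ge h(F):=\sum_i\dim F_i\,(d_i-\dim F_i)$$
for every subobject $F$ of every $x\in X$. We claim that $R$ is generated by $R_1$.

Only the case $k=1$ of \eqref{goal} is needed, and there the projective space computations hold for all positive weights. So it suffices to rule out \eqref{inv} for $i=1$ and $\cE=\oh$. Write $j=j_1+j_2$ according to the two summands of $\mathfrak u$. Then $j_1,j_2\le h(K)$ and $o=\dim N+j_1+j_2-1$.

Apply $(*)$ to the cocharacters with $(F,F')=(K,0)$ and $(F,F')=(V,I)$, this time counting the negative weights of $\det N$ and of $\bigwedge^j\mathfrak u^*$. They give $\alpha\theta_x(K)\le j_2-1$ and $-\theta_x(K)\le j_1-1$. One of these contradicts $|\theta_x(K)|\ge h(K)$.

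For points on the line, $h(F)=1$ for every line $F\subset V$. We thus recover Kempe's theorem for all weights of even sum that admit no strictly semistable configuration.

\end{document}
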